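\documentclass[oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The $Q/R$ Yamabe problem]{A direct solution of the Yamabe problem for the quotient $Q/R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Wang and Wei proved that a closed manifold of dimension $n\ge3$ with nonnegative scalar curvature and semi-positive $Q$-curvature carries a conformal metric with constant $Q/R$. We give a short proof of this theorem in all dimensions. For $n\ge4$ we minimize directly over the conformal factors of positive scalar curvature. These form a convex set, and the maximum principle of Gursky-Malchiodi shows that the constraint leaves the Euler-Lagrange equation unchanged. The sharp Sobolev inequality needed for $n\ge5$ is obtained by symmetrizing and completing a square. For $n=3$ we apply Schauder's fixed point theorem. No flow, subcritical approximation, blow-up analysis or classification of solutions is used.
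\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g_0)$ is a closed connected Riemannian manifold of dimension $n\ge3$. By the solution of the Yamabe problem, due to Yamabe, Trudinger, Aubin and Schoen (see \cite{Aubin,Schoen} and the survey \cite{LP}), the conformal class $[g_0]$ contains a metric of constant scalar curvature $R$. The fourth order analogue, for Branson's $Q$-curvature, was solved under positivity assumptions by Chang-Yang \cite{CY} for $n=4$, by Gursky-Malchiodi \cite{GM} for $n\ge5$ and by Hang-Yang \cite{HY3} for $n=3$. Ge, Wang and Wei \cite{GWW} posed a problem which couples the two curvatures.

\medskip
\noindent{\bf The $Q/R$ Yamabe problem.} {\it Does $[g_0]$ contain a metric $g$ for which $Q_g/R_g$ is constant?}
\medskip

Call a function \emph{semi-positive} if it is nonnegative and not identically zero. For $n\ge5$ the solutions are critical points of
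\[
I(g)=\frac{\int_M Q_g\,dv_g}{\big(\int_M R_g\,dv_g\big)^{\frac{n-4}{n-2}}}.
\]
The purpose of this paper is to give a short proof of the main theorem of \cite{GWW}, together with the minimizing property established there.

\begin{thm}[Ge-Wang-Wei]\label{main}
Let $n\ge3$. Suppose that $R_{g_0}\ge0$ and that $Q_{g_0}$ is semi-positive. Then there is $g\in[g_0]$ such that $R_g>0$ and $Q_g/R_g$ is a positive constant. If $n\ge5$, then $g$ can be chosen to minimize $I$ among all metrics in $[g_0]$ with positive scalar curvature.
\end{thm}

As far as we know, \cite{GWW} contains the only previous proof. For $n\ge5$ it solves a subcritical problem by a non-local flow, and passes to the limit by a blow-up analysis and a removable singularity theorem. Bubbles are excluded by a sharp Sobolev inequality on $\Sn$, derived from the $\sigma_2/\sigma_1$ inequality of Ge-Wang \cite{GW}. A second flow is used for $n=4$, and degree theory for $n=3$. Since then, Li-Wang-Wei \cite{LWW} have shown that the set of solutions can be noncompact for $n\ge25$, and Lu \cite{Lu} has classified the positive superharmonic entire solutions. Frank-Ge-Wang-Wei \cite{FGWW} have proved the sharp Sobolev inequality on $\R^n$ without a sign condition, by showing that optimizers exist, are smooth and radial, and then classifying them.

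Our proof rests on two observations.

The first is that no flow is needed to keep the scalar curvature positive. The flows of \cite{GWW}, modelled on that of \cite{GM}, have the form $u_t=-u+T(u)$. The conformal factors with $R>0$ form a convex set, which $T$ preserves by the maximum principle. A minimizer on the closure of this set is therefore a fixed point of $T$ (Lemma \ref{convex}). This is an instance of a known principle for variational problems on convex sets; see Moameni \cite{Moameni}. In dimension $3$ a map of the same kind preserves a compact convex set, so Schauder's theorem applies.

The second is that the sharp Sobolev inequality can be proved with no knowledge of its optimizers. We reduce it to radial functions as in \cite{FGWW}. For these it follows from one integral identity, \eqref{square} below, and an elementary argument going back to Sz.-Nagy \cite{Nagy}. We have not seen \eqref{square} elsewhere. (Perfect squares also occur in \cite[Section 4]{FGWW}, in the study of solutions of the radial equation.) Since the inequality holds for sign-changing functions, compactness follows from the classical argument of Brezis-Lieb \cite{BL} and Brezis-Nirenberg \cite{BN}.

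We keep from \cite{GWW} the comparison with the ordinary Yamabe constant, and the functional in dimension $4$ with its coercivity estimate. Both are proved again here. No result of \cite{GWW}, \cite{FGWW} or \cite{Lu} is assumed. Apart from standard elliptic theory and rearrangement inequalities, we quote only Theorems \ref{known} and \ref{yamabe}, which are also used in \cite{GWW}. We do not recover the rigidity results of \cite{GWW,FGWW}; they are not part of Theorem \ref{main}.

\medskip
\noindent{\it Organization of the paper.} Section \ref{sec2} fixes the notation, states the quoted results and proves the lemma on convex sets. The Sobolev inequality is proved in Section \ref{sec3}, and the Yamabe constants are compared in Section \ref{sec4}. Sections \ref{sec5}, \ref{sec6} and \ref{sec7} prove Theorem \ref{main} for $n=3$, $n=4$ and $n\ge5$. The Appendix contains a regularity lemma.

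\section{Conformal operators and the maximum principle}\label{sec2}

\subsection{The equation}
Let $A_g$ be the Schouten tensor, $\mathring A_g$ its trace-free part and $\sigma_1=R_g/(2(n-1))$ its trace. Then
\begin{equation}\label{Q}
Q_g=-\Delta_g\sigma_1-2|\mathring A_g|^2+\frac{n^2-4}{2n}\sigma_1^2 .
\end{equation}
On $M$, operators, curvatures and integrals refer to $g_0$ unless another metric is indicated. We write $H^s=W^{s,2}$. The conformal Laplacian and the Paneitz operator are
\[
L=-\Delta+\tfrac{n-2}{2}\sigma_1,\qquad
Pu=\Delta^2u+\operatorname{div}\big((4A-(n-2)\sigma_1g_0)\nabla u\big)+\tfrac{n-4}{2}Q_{g_0}u ,
\]
and $E(u)=\int uPu$ is the quadratic form of $P$ on $H^2(M)$.

If $n\ne4$ and $u>0$, put $g_u=u^{\frac4{n-4}}g_0$ and $p=\frac{n-2}{n-4}$. The transformation laws are
\begin{equation}\label{law}
Pu=\tfrac{n-4}{2}\,Q_{g_u}u^{\frac{n+4}{n-4}},\qquad
h(u):=u^{p-1}L(u^p)=\tfrac{n-2}{4(n-1)}\,R_{g_u}u^{\frac{n+4}{n-4}} .
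\end{equation}
If $n=4$, put $g_u=e^{2u}g_0$. Then
\begin{equation}\label{law4}
Pu+Q_{g_0}=Q_{g_u}e^{4u},\qquad h(u):=e^uL(e^u)=\tfrac16R_{g_u}e^{4u}.
\end{equation}
Our task is to make $Pu$, or $Pu+Q_{g_0}$ when $n=4$, a constant multiple of $h(u)>0$.

\subsection{Results quoted from the literature}
Assume from now on the hypotheses of Theorem \ref{main}. By \eqref{Q} we have $\Delta\sigma_1\le\frac{n^2-4}{2n}\sigma_1^2$, and $\sigma_1\equiv0$ would force $Q_{g_0}\le0$. The strong maximum principle therefore gives $R_{g_0}>0$, as in \cite[Lemma 2.1]{GM}.

\begin{thm}\label{known}
Suppose that $R_{g_0}>0$ and that $Q_{g_0}$ is semi-positive.
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorem 2.2]{GM}; for all $n\ge3$, \cite[Theorem 2.3]{Vetois}.)} Every $g\in[g_0]$ with $Q_g\ge0$ has $R_g>0$.
\item[(ii)] {\rm(\cite[Theorem 2.2, Proposition 2.3]{GM}.)} If $n\ge5$, then $P$ is positive definite, and every smooth $u\not\equiv0$ with $Pu\ge0$ is positive.
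\item[(iii)] {\rm(\cite{Gursky}.)} If $n=4$, then $P\ge0$ and $\ker P$ consists of the constants. Moreover $\int Q_{g_0}<16\pi^2$, unless $(M,g_0)$ is conformally equivalent to $\mathbb S^4$.
\item[(iv)] {\rm(The Adams-Fontana inequality in the form of \cite{CY}.)} If $n=4$, then $\int\exp\big(32\pi^2u^2/E(u)\big)\le C$ for all $u\in H^2\setminus\{0\}$ with $\int u=0$.
\item[(v)] {\rm(\cite{HY3}; see also \cite[Lemma 4.2]{HYG}.)} If $n=3$, then $P$ is invertible. Its Green function is continuous, and is strictly negative on all of $M\times M$ unless $(M,g_0)$ is conformally equivalent to $\mathbb S^3$.
\end{enumerate}
\end{thm}

We normalize the Yamabe constant by $Y(M,[g_0])=\frac{n-2}{4(n-1)}\inf\int R_g\,dv_g$, where the infimum runs over the metrics $g\in[g_0]$ of volume one.

\begin{thm}[\cite{Aubin,Schoen,LP}]\label{yamabe}
The infimum $Y(M,[g_0])$ is attained by a metric of constant scalar curvature, which on $\Sn$ can be taken round. If $(M,g_0)$ is not conformally equivalent to $\Sn$, then $Y(M,[g_0])<Y(\Sn)$.
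\end{thm}

\subsection{Minimizing on a convex set}
The following lemma takes the place of the flows.

\begin{lem}\label{convex}
Let $\K$ be a convex subset of a Hilbert space $H$. Suppose that $\Phi:H\to\R$ is differentiable at $u\in\K$ and that $\Phi(u)=\min_\K\Phi$. If $u-\nabla\Phi(u)\in\K$, then $\nabla\Phi(u)=0$.
\end{lem}

\begin{proof}
For $0\le t\le1$ the point $u-t\nabla\Phi(u)$ lies in $\K$. Hence
\[
0\le\frac{d}{dt}\Big|_{t=0}\Phi\big(u-t\nabla\Phi(u)\big)=-\|\nabla\Phi(u)\|^2 .\qedhere
\]
\end{proof}

\section{The sharp Sobolev inequality}\label{sec3}

For $n\ge5$ we use the exponents
\[
m=\frac{n-4}{2},\qquad p=\frac{n-2}{n-4}=1+\frac1m,\qquad q=2p-1=1+\frac2m,
\]
so that $2q=\frac{2n}{n-4}$ is the Sobolev exponent of $H^2$. For functions on $\R^n$ put
\begin{equation}\label{EF}
\cE(u)=\int_{\R^n}(\Delta u)^2,\qquad
\cF(u)=\int_{\R^n}\big|\nabla|u|^p\big|^2=\frac{p^2}{q}\int_{\R^n}|u|^{q-1}u\,(-\Delta u).
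\end{equation}
Let $\omega_n=|\Sn|$ and $U=(2/(1+|x|^2))^m$. The metric $U^{4/(n-4)}dx^2$ is that of the unit sphere, so it has $\sigma_1=m+2$ and $Q=(m+1)(m+2)(m+3)$. By \eqref{law},
\begin{equation}\label{round}
E_*:=\cE(U)=m(m+1)(m+2)(m+3)\,\omega_n,\qquad F_*:=\cF(U)=(m+1)(m+2)\,\omega_n .
\end{equation}
Set $S_*=F_*/E_*^p$. The following inequality is due to Frank-Ge-Wang-Wei \cite{FGWW}. Steps 2 and 3 of the proof replace their existence, regularity and classification of optimizers.

\begin{thm}\label{sobolev}
If $n\ge5$, then $\cF(u)\le S_*\,\cE(u)^p$ for all $u\in H^2(\R^n)$.
\end{thm}

\begin{proof}
Both sides are continuous on $H^2$, so we may assume that $0\ne u\in C_c^\infty(\R^n)$.

\medskip
\noindent{\bf Step 1.} \emph{Reduction to radial functions.}
Let ${}^*$ denote the symmetric decreasing rearrangement of the absolute value. Put $f=(\Delta u)^*$, a continuous function with compact support, and let $v>0$ be its Newtonian potential, so that $-\Delta v=f$. Take a ball $B$ centered at $0$ which contains the support of $u$. Talenti's comparison theorem \cite{Talenti} states that $u^*\le v_B$ in $B$, where $-\Delta v_B=f$ in $B$ and $v_B=0$ on $\partial B$. The maximum principle gives $v_B\le v$. By \eqref{EF} and the Hardy-Littlewood inequality $\int|\varphi\psi|\le\int\varphi^*\psi^*$,
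\[
\cF(u)\le\frac{p^2}{q}\int(u^*)^qf\le\frac{p^2}{q}\int v^qf=\cF(v),\qquad \cE(u)=\cE(v).
\]
It is therefore enough to prove the inequality for $v$.

Write $v=r^{-m}y(t)$ with $t=\log r$. The functions $v$, $v'/r$, $v''$ are bounded near $r=0$, and $v=cr^{2-n}$ for large $r$. Hence $y$ is positive and $C^2$, and $y,y',y''$ decay exponentially as $t\to\pm\infty$. By homogeneity we may assume that $\max y=1$. Put $\rho=y^{2/m}\le1$ and $z=y'-my$. Then
\[
v'=r^{-m-1}z,\qquad \Delta v=r^{-m-2}\big(z'+(m+2)z\big).
\]
Now $\int(z'+(m+2)z)^2=\int(z'+mz)^2+4(m+1)\int z^2$, and $z'+mz=y''-m^2y$. Since $yy'$ and $\rho yy'$ are exact derivatives, we obtain
\begin{align}
\cE(v)&=\omega_{n-1}\int_\R\Big[(y''-m^2y)^2+4(m+1)(y'^2+m^2y^2)\Big]dt,\label{E1}\\
\cF(v)&=\omega_{n-1}\,p^2\int_\R\rho\,(y'^2+m^2y^2)\,dt.\label{F1}
\end{align}
These formulas also hold for $U$, which corresponds to $y_*=\sech^m t$.

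\medskip
\noindent{\bf Step 2.} \emph{Completing the square.}
We claim that
\begin{equation}\label{square}
\begin{aligned}
\frac1{\omega_{n-1}}\Big(\cE(v)-\frac{E_*}{pF_*}\cF(v)\Big)
={}&\int_\R\big(y''-m^2y+m(m+1)\rho y\big)^2dt\\
&+(m+1)\int_\R\big(4+(m+1)\rho\big)\big(y'^2+m^2y^2(1-\rho)\big)\,dt .
\end{aligned}
\end{equation}
Indeed, $\int\rho yy''=-q\int\rho y'^2$ and $mq=m+2$. So the first term on the right equals
\[
\int(y''-m^2y)^2+(m+1)\int\Big[-2(m+2)\rho y'^2-2m^3\rho y^2+m^2(m+1)\rho^2y^2\Big].
\]
The second term equals
\[
(m+1)\int\Big[4(y'^2+m^2y^2)+(m+1)\rho y'^2+m^2(m-3)\rho y^2-m^2(m+1)\rho^2y^2\Big].
\]
Their sum is $\cE(v)/\omega_{n-1}-(m+1)(m+3)\int\rho(y'^2+m^2y^2)$. By \eqref{round} we have $pE_*/F_*=(m+1)(m+3)$, and \eqref{square} follows from \eqref{F1}.

\medskip
\noindent{\bf Step 3.} \emph{Conclusion.}
In \eqref{square} we drop the first term on the right and use
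\[
y'^2+m^2y^2(1-\rho)\ge2m\,|y'|\,y\sqrt{1-\rho}.
\]
Since $y$ goes from $0$ to $1$ and back to $0$, the right-hand side of \eqref{square} is at least
\[
\int_\R\psi(y)|y'|\,dt\ge2\int_0^1\psi(s)\,ds,\qquad
\psi(s)=2m(m+1)\big(4+(m+1)s^{2/m}\big)s\sqrt{1-s^{2/m}} .
\]
This lower bound does not depend on $y$. It is attained by $y_*$, for which $\rho=\sech^2t$,
\[
y_*''=m^2y_*-m(m+1)\rho y_*,\qquad |y_*'|=my_*\sqrt{1-\rho},
\]
and which is monotone on either side of its maximum $y_*(0)=1$. Hence the left-hand side of \eqref{square} is at least its value for $U$. In other words,
\[
\frac{\cE(v)}{E_*}\ge\frac1p\,\frac{\cF(v)}{F_*}+1-\frac1p\ge\Big(\frac{\cF(v)}{F_*}\Big)^{1/p},
\]
where the last step uses the concavity of $s\mapsto s^{1/p}$.
\end{proof}

\section{Comparison of Yamabe constants}\label{sec4}

Let $n\ge5$. For $u\in H^2(M)$ put
\[
F(u)=\int\big|\nabla|u|^p\big|^2+\tfrac{n-2}{2}\sigma_1|u|^{2p}.
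\]
If $u$ is smooth and positive, then \eqref{law} gives $E(u)=m\int Q_{g_u}dv_{g_u}$ and $F(u)=\frac{n-2}{4(n-1)}\int R_{g_u}dv_{g_u}$. Minimizing $I$ among metrics of positive scalar curvature is thus the same as attaining
\[
S=S(M,[g_0]):=\sup_{u\in\C}\frac{F(u)}{E(u)^p},\qquad \C=\{u\in C^\infty(M): u>0,\ R_{g_u}>0\}.
\]
By Theorem \ref{known}(ii), $E^{1/2}$ is equivalent to the $H^2$ norm, so $S<\infty$ by Sobolev's inequality.

The next estimate is a form of \cite[Theorem 4.1(i)]{GWW}, which adapts an idea of Sheng-Trudinger-Wang \cite{STW}. Because $\C$ imposes no sign on $Q$, a Yamabe metric is itself an admissible competitor (compare \cite[Remark 4.1]{GWW}).

\begin{prop}\label{strict}
If $n\ge5$ and $(M,g_0)$ is not conformally equivalent to $\Sn$, then $S>S_*$.
\end{prop}

\begin{proof}
Write $Y=Y(M,[g_0])$, which is positive because $R_{g_0}>0$. Let $g_v$ be a minimizing Yamabe metric of volume one. Then $\sigma_1(g_v)=Y/(m+1)$, so $v\in\C$ and $F(v)=Y$. Integrating \eqref{Q} gives
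\[
E(v)\le bY^2,\qquad b=\frac{m(n^2-4)}{2n(m+1)^2}.
\]
Hence $S\ge b^{-p}Y^{-q}$. For the round metric $\mathring A=0$, and the same computation gives $S_*=b^{-p}Y(\Sn)^{-q}$. Now apply Theorem \ref{yamabe}.
\end{proof}

If $(M,g_0)$ is conformally equivalent to $\Sn$, Theorem \ref{main} holds in every dimension with $g$ the round metric. Only the minimizing property for $n\ge5$ needs comment. By Theorem \ref{sobolev} and stereographic projection, $F\le S_*E^p$ for smooth functions on $\Sn$ vanishing near a pole. These are dense in $H^2(\Sn)$, and the round metric gives equality.

\emph{In the rest of the paper $(M,g_0)$ is not conformally equivalent to $\Sn$.}

\section{Existence in dimension \texorpdfstring{$n=3$}{n=3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
By Theorem \ref{known}(v), the kernel of $-P^{-1}$ lies between two positive constants $c_1$ and $c_2$. Let
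\[
\K_0=\Big\{-P^{-1}f:\ f\in C^\infty(M),\ f\ge0,\ \int f=1\Big\},
\]
and let $\K$ be the closure of $\K_0$ in $H^2$. Then $\K$ is convex, and $c_1\le u\le c_2$ for all $u\in\K$. Since $H^{7/4}\subset C^0$, we have $L^1\subset H^{-7/4}$. So $\K_0$ is bounded in $H^{9/4}$, and $\K$ is compact.

In this dimension $p=-1$ and
\[
h(u)=u^{-4}\Big(\Delta u-2\frac{|\nabla u|^2}{u}+\frac18R_{g_0}u\Big).
\]
Since $H^2\subset C^0\cap W^{1,4}$, the map $h:\K\to L^2$ is continuous. Integration by parts gives
\[
\int h(u)=\int2u^{-5}|\nabla u|^2+\frac18R_{g_0}u^{-3}>0 .
\]
Therefore $T(u)=-P^{-1}h(u)/\int h(u)$ defines a continuous map $\K\to H^2$.

If $u\in\K_0$, then $Q_{g_u}\ge0$ by \eqref{law}. Theorem \ref{known}(i) gives $h(u)>0$, so $T(u)\in\K_0$. By continuity, $h\ge0$ on $\K$ and $T(\K)\subset\K$. Schauder's fixed point theorem now yields $u\in\K$ with
\[
Pu=-\lambda h(u),\qquad\lambda>0 .
\]
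The right-hand side is in $L^2$, so $u\in H^4\subset C^{2,1/2}$, and $u$ is smooth by Schauder estimates. By \eqref{law}, $Q_{g_u}=\frac\lambda4R_{g_u}\ge0$. Finally $R_{g_u}>0$ by Theorem \ref{known}(i).
\end{proof}

\section{Existence in dimension \texorpdfstring{$n=4$}{n=4}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
Let $\kappa=\int Q_{g_0}$ and $H=\{u\in H^2:\int u=0\}$. By Theorem \ref{known}(iii), $0<\kappa<16\pi^2$, and $E^{1/2}$ is an equivalent Hilbert norm on $H$. Following \cite{GWW}, we consider
\[
\Phi(u)=\frac12E(u)+\int Q_{g_0}u-\frac\kappa2\log F(u),\qquad
F(u)=\int e^{2u}\Big(|\nabla u|^2+\frac16R_{g_0}\Big).
\]
Note that $F(u)=\int h(u)>0$, where $h(u)=e^{2u}(-\Delta u-|\nabla u|^2+\frac16R_{g_0})$. The set
\[
\C=\Big\{u\in H\cap C^\infty:\ -\Delta u-|\nabla u|^2+\frac16R_{g_0}>0\Big\}
\]
is convex and contains $0$. Its closure $\K$ in $H$ is therefore weakly closed.

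\medskip
\noindent{\bf Step 1.} \emph{$\Phi$ attains its minimum on $\K$.}
Theorem \ref{known}(iv) and Young's inequality give
\begin{equation}\label{adams}
\int e^{\alpha u}\le C\exp\Big(\frac{\alpha^2E(u)}{128\pi^2}\Big),\qquad\alpha\in\R,\ u\in H.
\end{equation}
Hence $F(u)\le\|e^{2u}\|_2\,(\|\nabla u\|_4^2+C)\le C(1+E(u))\,e^{E(u)/(16\pi^2)}$, and
\[
\Phi(u)\ge\frac12\Big(1-\frac{\kappa}{16\pi^2}\Big)E(u)-C\sqrt{E(u)}-C .
\]
If $u_k\rightharpoonup u$ in $H$, then $\nabla u_k\to\nabla u$ in $L^3$, and \eqref{adams} shows that $e^{2u_k}\to e^{2u}$ in every $L^s$ with $s<\infty$. So $F(u_k)\to F(u)$. Thus $\Phi$ is coercive and weakly lower semicontinuous, and has a minimizer $u$ on $\K$.

\medskip
\noindent{\bf Step 2.} \emph{The minimizer solves the equation.}
By \eqref{adams}, the map $h:H\to L^s$ is continuous for $s<2$, and $F$ is $C^1$ with $F'=2h$. Hence $\nabla\Phi(v)=v-T(v)$, where $T(v)\in H$ solves
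\[
PT(v)+Q_{g_0}=\kappa\,\frac{h(v)}{F(v)} .
\]
This equation is solvable because both $Q_{g_0}$ and the right-hand side have integral $\kappa$. The map $T:H\to H$ is continuous.

If $v\in\C$, then $T(v)$ is smooth and $g_{T(v)}$ has positive $Q$-curvature by \eqref{law4}. Theorem \ref{known}(i) gives $T(v)\in\C$. By continuity, $h\ge0$ on $\K$ and $T(\K)\subset\K$. Lemma \ref{convex} now shows that $u=T(u)$.

In particular $Pu\in L^s$ for all $s<2$. So $u\in W^{4,s}$ for all $s<2$, and $u\in W^{2,t}$ for all $t<\infty$. The equation then gives $u\in W^{4,t}\subset C^{3,\alpha}$ for large $t$, and $u$ is smooth by Schauder estimates. By \eqref{law4}, $Q_{g_u}=\frac{\kappa}{6F(u)}R_{g_u}\ge0$, and $R_{g_u}>0$ by Theorem \ref{known}(i).
\end{proof}

\section{Existence in dimension \texorpdfstring{$n\ge5$}{n>=5}}\label{sec7}

We use the notation of Sections \ref{sec3} and \ref{sec4}, and give $H^2(M)$ the Hilbert norm $E^{1/2}$. As in \eqref{EF},
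\begin{equation}\label{Fform}
F(u)=\int\phi(u)\,D_1u,\qquad \phi(s)=|s|^{q-1}s,\qquad D_1=-\frac{p^2}{q}\Delta+\frac{n-2}{2}\sigma_1 .
\end{equation}
Since $q>1$, the map $u\mapsto\phi(u)$ is $C^1$ from $L^{2q}$ to $L^2$. So $F$ is $C^1$ on $H^2$. For positive $u\in C^2$ we have $F(u)=\int u^pL(u^p)$, and hence $F'(u)=2p\,h(u)$. We use this formula to extend $h$ to a continuous map $H^2\to H^{-2}$.

With $D=-\Delta+m\sigma_1$, we have for positive $u\in C^2$
\begin{equation}\label{h}
h(u)=p\,u^{q-1}\Big(Du-(p-1)\frac{|\nabla u|^2}{u}\Big).
\end{equation}
The function $(s,\xi)\mapsto|\xi|^2/s$ is convex for $s>0$, so $\C$ is a convex cone. Let $\K$ be its closure in $H^2$. Then $\K$ is weakly closed, and every $u\in\K$ satisfies $u\ge0$, $Du\ge0$ and $F(u)\le S\,E(u)^p$.

\subsection{Compactness}
The Euclidean counterpart of part (i) of the next lemma appears in \cite{FGWW}.

\begin{lem}\label{split}
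Suppose that $u\in H^2(M)$ and that $r_k\to0$ weakly in $H^2(M)$ and almost everywhere. Then
\begin{enumerate}
\item[(i)] $F(u+r_k)=F(u)+F(r_k)+o(1)$;
\item[(ii)] $F(r_k)\le S_*E(r_k)^p+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $1<s<\infty$, a bounded sequence in $L^s$ which tends to zero almost everywhere tends to zero weakly. Thus $r_k^2\rightharpoonup0$ in $L^q$, $|r_k|^{2q-2}\rightharpoonup0$ in $L^{q/(q-1)}$ and $\phi(r_k)\rightharpoonup0$ in $L^2$. From
\[
|\phi(a+b)-\phi(a)-\phi(b)|\le C\big(|a|^{q-1}|b|+|a||b|^{q-1}\big)
\]
we deduce that $\phi(u+r_k)-\phi(u)-\phi(r_k)\to0$ in $L^2$. Insert this in \eqref{Fform}. The cross terms $\int\phi(u)D_1r_k$ and $\int\phi(r_k)D_1u$ tend to zero, which proves (i).

(ii) Fix $\ve>0$. In a small normal coordinate ball the metric is close to the Euclidean one, and $\|\partial^2\varphi\|_2=\|\Delta_{\R^n}\varphi\|_2$ for compactly supported $\varphi$. By Theorem \ref{sobolev}, we can therefore cover $M$ by finitely many balls $B_i$ such that
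\begin{equation}\label{local}
\int\big|\nabla|\varphi|^p\big|^2\le(1+\ve)S_*\big(\|\Delta\varphi\|_2+C_\ve\|\varphi\|_{H^1}\big)^{2p}
\end{equation}
for all $\varphi\in H^2$ supported in some $B_i$. Choose nonnegative $\eta_i\in C^2_c(B_i)$ with $\sum_i\eta_i^{2p}=1$.

Since $2p<2q$, Rellich's theorem gives $r_k\to0$ in $L^{2p}$ and in $H^1$. All terms containing a derivative of $\eta_i$ are thus $o(1)$, and \eqref{local} yields
\[
F(r_k)=\sum_i\int\big|\nabla|\eta_ir_k|^p\big|^2+o(1)\le(1+\ve)S_*\sum_i\|\eta_i\Delta r_k\|_2^{2p}+o(1).
\]
By H\"older's inequality, $\|\eta_i\Delta r_k\|_2^{2p}\le\|\Delta r_k\|_2^{2p-2}\int\eta_i^{2p}(\Delta r_k)^2$. So the last sum is at most $\|\Delta r_k\|_2^{2p}=E(r_k)^p+o(1)$. Since $\ve$ is arbitrary, (ii) follows.
\end{proof}

\subsection{The minimizing metric}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge5$]
We first attain $S$ in $\K$, and then show that the maximizer is a smooth solution lying in $\C$.

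\medskip
\noindent{\bf Step 1.} \emph{There is $u\in\K$ with $E(u)=1$ and $F(u)=S$.}
Take $u_k\in\C$ with $E(u_k)=1$ and $F(u_k)\to S$. Along a subsequence, $u_k\to u\in\K$ weakly in $H^2$ and almost everywhere. Put $\theta=E(u)\in[0,1]$, so that $E(u_k-u)\to1-\theta$. Lemma \ref{split} gives
\[
S\le S\theta^p+S_*(1-\theta)^p\le S\theta+S_*(1-\theta).
\]
Since $S>S_*$ by Proposition \ref{strict}, we must have $\theta=1$. Hence $u_k\to u$ strongly, and $F(u)=S$.

\medskip
\noindent{\bf Step 2.} \emph{The function $u$ is a weak solution.}
The functional
\[
\Phi(v)=\frac12\Big(E(v)-\big(F(v)/S\big)^{1/p}\Big)
\]
is nonnegative on $\K$ and vanishes at $u$. Its gradient at $u$ is $u-T(u)$, where $T=S^{-1}P^{-1}h$ is a continuous map of $H^2$ into itself.

If $v\in\C$, then $h(v)$ is smooth and positive. Hence $T(v)>0$ by Theorem \ref{known}(ii), and $T(v)\in\C$ by Theorem \ref{known}(i). By continuity $T(\K)\subset\K$. Lemma \ref{convex} gives $u=T(u)$, that is,
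\begin{equation}\label{EL}
Pu=S^{-1}h(u).
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{Regularity and positivity.}
By \eqref{h} we have $0\le h(u_k)\le p\,u_k^{q-1}Du_k$. Here $u_k^{q-1}\to u^{q-1}$ in $L^{n/2}$ and $Du_k\to Du$ in $L^2$. It follows that $0\le h(u)\le p\,u^{q-1}Du$ in the sense of distributions. In particular $h(u)$ is a function, and \eqref{EL} can be written as
\[
Pu=V\,Du,\qquad0\le V\le pS^{-1}u^{q-1}\in L^{n/2}.
\]
Lemma \ref{reg} below gives $u\in W^{2,s}$ for all $s<\infty$. Thus $u$ and $V$ are bounded, and $u\in W^{4,s}\subset C^{3,\alpha}$ for large $s$.

Since $u\ge0$, $Du\ge0$ and $u\not\equiv0$, the strong maximum principle for $D$ gives $u>0$. So $h(u)$ is given by \eqref{h}, and $u$ is smooth by Schauder estimates. By \eqref{law} and \eqref{EL},
\[
Q_{g_u}=\frac{n-2}{2(n-1)(n-4)S}\,R_{g_u}\ge0 .
\]
Theorem \ref{known}(i) gives $R_{g_u}>0$. Hence $u$ belongs to $\C$ and attains $S$, which means that $g_u$ minimizes $I$ among the conformal metrics of positive scalar curvature.
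\end{proof}

\appendix
\section{Regularity}

The following argument is that of Brezis-Kato \cite{BK}, used for fourth order equations by Van der Vorst \cite{Van}.

\begin{lem}\label{reg}
Let $n\ge5$ and $V\in L^{n/2}(M)$. If $u\in H^2(M)$ is a weak solution of $Pu=V\,Du$, then $u\in W^{2,s}$ for all $s<\infty$.
\end{lem}

\begin{proof}
The operator $\Gamma=DP^{-1}$ is bounded from $L^t$ to $W^{2,t}$ for $1<t<\infty$, and $f=Du\in L^2$ satisfies $f=\Gamma(Vf)$. For $2\le s<\infty$ define $t$ by $\frac1t=\frac1s+\frac2n$. Then $1<t<\frac n2$ and $W^{2,t}\subset L^s$. H\"older's inequality gives
\[
\|\Gamma(W\varphi)\|_s\le C_s\|W\|_{n/2}\|\varphi\|_s\qquad\text{for all }W\in L^{n/2},\ \varphi\in L^s.
\]

Suppose that $f\in L^r$ with $r\ge2$, and let $r\le s<\infty$ with $\frac1r-\frac1s\le\frac1n$. Write $V=V_1+V_2$, where $V_2$ is bounded and $\|V_1\|_{n/2}$ is so small that $\Lambda\varphi=\Gamma(V_1\varphi)$ has norm less than one on both $L^2$ and $L^s$. Then
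\[
f-\Lambda f=\Gamma(V_2f)\in W^{2,r}\subset L^s .
\]
The series $f=\sum_{j\ge0}\Lambda^j\Gamma(V_2f)$ converges in both spaces, so $f\in L^s$. Starting from $r=2$, we reach any $s<\infty$ in finitely many steps. The $L^s$ estimate for $D$ completes the proof.
\end{proof}

\end{document}
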